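# Kármán vortex streets from Schauder's fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Qin, Zhan and Zou proved that every Kármán street of point vortices for the Euler or generalized surface quasi-geostrophic equation is a limit of $C^1$ travelling waves. We give a short proof. It applies Schauder's fixed point theorem to a convex set of almost radially decreasing profiles, and it uses no ground state, linearization or variational problem. One argument covers all exponents $0<s\le1$ and all phases. It also gives $C^\infty$ solutions and needs no relation between the sizes of the positive and negative vortices.

## 1. Introduction

### 1.1 The problem

For $0<s\le 1$, the generalized surface quasi-geostrophic equation on $\mathbb R^2$ is

$$\partial_t\vartheta+\nabla^\perp\psi\cdot\nabla\vartheta=0,\qquad \psi=(-\Delta)^{-s}\vartheta=G*\vartheta. \tag{1}$$

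Here $(x_1,x_2)^\perp=(x_2,-x_1)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$. For $s<1$ the kernel is $G(x)=c_s|x|^{2s-2}$, with $c_s=\Gamma(1-s)/(4^s\pi\Gamma(s))$. For $s=1$, which is the Euler equation, it is $G(x)=-\frac1{2\pi}\log|x|$. In all cases $G$ is locally integrable and

$$\nabla G(x)=-\mathcal C_s\frac{x}{|x|^{4-2s}},\qquad G(\varepsilon x)=\varepsilon^{2s-2}G(x)+\mathrm{const}(\varepsilon), \tag{2}$$

where $\mathcal C_s=(2-2s)c_s$ for $s<1$ and $\mathcal C_1=1/(2\pi)$.

Fix a period $l>0$. Let $\theta_+,\theta_-$ be continuous, compactly supported functions with integral $1$, and put $\theta=\theta_+-\theta_-$. The associated *vortex street* and its stream function are

$$\vartheta_0(x)=\sum_{k\in\mathbb Z}\theta(x+kle_2),\qquad \psi(x)=\lim_{N\to\infty}\sum_{|k|\le N}(G*\theta)(x+kle_2). \tag{3}$$

As in [2, 6], this symmetric sum is the meaning of $G*\vartheta_0$. If $\theta\in C^1$, then $\vartheta_0(x-tU)$ solves (1) exactly when

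$$(\nabla^\perp\psi-U)\cdot\nabla\vartheta_0=0. \tag{4}$$

In von Kármán's model, $\theta_\pm$ are Dirac masses at points $p_\pm$, and the street travels with velocity

$$U_0=\mathcal C_s\lim_{N\to\infty}\sum_{|k|\le N}\frac{(p_+-p_-+kle_2)^\perp}{|p_+-p_-+kle_2|^{4-2s}}. \tag{5}$$

The usual normalization is $p_+=(-d,-a)$ and $p_-=(d,a)$, with $d\ge0$, $0\le a<l/2$ and $(d,a)\ne(0,0)$. The problem is to find regular travelling streets close to this singular one.

### 1.2 Known results

Keady [10] studied unstaggered Euler streets ($a=0$) in a strip by variational methods. García [6] constructed streets of vortex patches for $1/2<s\le1$ and $a\in\{0,l/4\}$, using contour dynamics and the implicit function theorem. Recently Jeong, Qin and Woo [9] obtained Euler patch streets, with $a$ equal or close to $l/4$, as global energy maximizers. They also proved a conditional stability theorem for $a=l/4$.

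For classical solutions, all exponents and all phases, the result is due to Cao, Qin, Zhan and Zou [2, Theorems 1.1, 1.3 and 1.5]. They construct $C^1$ travelling streets whose positive and negative vortices have radii $O(\varepsilon)$ and $O(\sigma(\varepsilon))$. They assume

$$\sigma(\varepsilon)\le C\varepsilon\quad\text{and}\quad \varepsilon^\tau/\sigma(\varepsilon)\to0\quad\text{for a suitable }\tau\in(1,2]. \tag{H}$$

As $\varepsilon\to0$, these streets converge as measures to the point vortex street, and their velocities converge to $U_0$. For $a\in\{0,l/4\}$ they are symmetric about the horizontal lines through the point vortices and travel parallel to $e_2$.

The only proof of this theorem that I know is the original one, a Lyapunov–Schmidt reduction. It relies on the ground state of the fractional plasma problem [3] and on its nondegeneracy [1]. It then requires approximate solutions, a weighted linear theory, a contraction argument and an expansion of the reduced equation. The cases $s<1$, $s=1$ and general $a$ are treated separately.

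### 1.3 The result

We write $B_r(p)$ for the **closed** disc of radius $r$ about $p$, and $B_r=B_r(0)$.

**Theorem.** *Let $0<s\le1$ and $l>0$, and let $p_\pm\in\mathbb R^2$ satisfy $p_+-p_-\notin l\mathbb Ze_2$. There are $\varepsilon_0,C>0$ such that, for all $\varepsilon_+,\varepsilon_-\in(0,\varepsilon_0)$, there exist $\theta_\pm\in C_c^\infty(\mathbb R^2)$ and $U\in\mathbb R^2$ with the following properties.*

**(a)** *With $\vartheta_0$ and $\psi$ given by (3), $\vartheta_0(x-tU)$ is a smooth solution of (1). On each of the discs $B_{4\varepsilon_\pm}(p_\pm)$, $\vartheta_0$ is a smooth nondecreasing function of $\psi+U^\perp\cdot x$.*

**(b)** *$\theta_\pm\ge0$, $\int\theta_\pm=1$, and $B_{\varepsilon_\pm}(p_\pm)\subset\operatorname{supp}\theta_\pm\subset B_{3\varepsilon_\pm}(p_\pm)$. In particular, as $\varepsilon_+,\varepsilon_-\to0$,*

$$\vartheta_0\rightharpoonup\sum_{k\in\mathbb Z}\big(\delta_{p_++kle_2}-\delta_{p_-+kle_2}\big)\quad\text{in the sense of measures.}$$

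**(c)** *$|U-U_0|\le C(\varepsilon_+^2+\varepsilon_-^2)$.*

**(d)** *If $(p_+-p_-)\cdot e_2\in\frac l2\mathbb Z$, then $\vartheta_0$ is symmetric about the horizontal line through each point $p_\pm+kle_2$, and $U\in\mathbb Re_2$.*

Taking $p_\pm=\mp(d,a)$, $\varepsilon_+=\varepsilon$ and $\varepsilon_-=\sigma(\varepsilon)$ gives all three theorems of [2]. Part (d) applies when $a=0$ or $a=l/4$, and then

$$U_0\cdot e_2=\mathcal C_s\sum_{k\in\mathbb Z}\frac{2d}{(4d^2+(kl+2a)^2)^{2-s}}$$

is the limiting speed in Theorems 1.1 and 1.3 there. Theorem 1.5 in the arXiv version of [2] prints (5) with the opposite sign. This is a misprint; see Remark 1.

The main novelty is the proof. The statement also improves on [2] in three ways: (H) is removed, $C^1$ becomes $C^\infty$, and the velocity has a quadratic error bound.

Beyond elementary real analysis, we use only **Schauder's theorem** [7, Corollary 11.2]: *a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.*

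### 1.4 The idea

After rescaling a vortex to unit size, we want its profile $u$ to be an increasing function of

$$G*u+h-\beta\cdot y.$$

Here $h$ is the weak field of the other vortices, and $\beta$ represents the unknown velocity. Convolution with a radially decreasing kernel preserves the inequality between a function and its reflection across a line. So does composition with an increasing function. The terms $h$ and $\beta\cdot y$ need not preserve it.

We give each vortex its own $\beta$, equal to a fixed small multiple of its centre of mass. This amounts to adding $\kappa|\cdot|^2$ to the kernel and $-\kappa|y|^2$ to the field. The new kernel is still decreasing, and the new term in the field dominates $h$. Schauder's theorem then gives two vortices, each steady in its own moving frame. The two frames coincide because action equals reaction.

The monotonicity condition below is a version for functions of the $\rho$-reflection property of Feldman and Kim [5]. Identity (9) is the standard one from the method of moving planes in integral form [4]. A different fixed point construction of steady Euler flows, for a touching pair of patches, is due to Huang and Tong [8].

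## 2. An invariant set of profiles

For $x,z\in\mathbb R^2$, write

$$x\prec z\quad\text{if}\quad |z|^2-|x|^2\ge|z-x|.$$

Clearly $x\prec z$ implies $|x|\le|z|$. In the other direction,

$$|z|\ge|x|+1\quad\Longrightarrow\quad x\prec z, \tag{6}$$

because then $|z|^2-|x|^2\ge|z|+|x|\ge|z-x|$.

Let $X$ be the Banach space of continuous functions on $\mathbb R^2$ supported in $B_3$, with the supremum norm. Define

$$\mathcal P=\Big\{u\in X:\ 0\le u\le\frac1\pi,\quad \int u=1,\quad u(x)\ge u(z)\text{ whenever }x\prec z\Big\}.$$

This set is closed and convex, and it contains $\frac1{9\pi}\max(3-|y|,0)$. We write $m(u)=\int y\,u(y)\,dy$ for the centre of mass.

Put $\kappa=\frac12\mathcal C_s8^{2s-4}$ and $z_0=(2,0)$. Fix a smooth nondecreasing function $f$ with $f=0$ on $(-\infty,0]$ and $f=1$ on $[\kappa,\infty)$. For $\phi\in C(B_4)$, define

$$\mathcal N\phi=\frac{f(\phi-\phi(z_0))}{\int_{B_4}f(\phi-\phi(z_0))\,dy}\quad\text{on }B_4,\qquad \mathcal N\phi=0\quad\text{outside }B_4, \tag{7}$$

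provided the denominator is not zero.

**Lemma 1.** *Let $u\in\mathcal P$, let $h:B_4\to\mathbb R$ have Lipschitz constant at most $\kappa/2$, and set*

$$\phi(y)=(G*u)(y)+h(y)-2\kappa\,m(u)\cdot y.$$

*Then $\phi\ge\phi(z_0)+\kappa$ on $B_1$, and $\phi\le\phi(z_0)$ for $3\le|y|\le4$. The denominator in (7) is at least $\pi$, and $\mathcal N\phi\in\mathcal P$.*

*Proof.* Let $g(x)=G(x)+\kappa|x|^2$. By (2) and the choice of $\kappa$, the function $g$ is radially decreasing for $0<|x|\le8$. Expanding the square and using $\int u=1$ gives

$$\phi(y)=(g*u)(y)-\kappa|y|^2+h(y)+\mathrm{const}. \tag{8}$$

Let $x\prec z$ be distinct points of $B_4$, and put $e=(z-x)/|z-x|$. Write their perpendicular bisector as $\{y\cdot e=\lambda\}$, and let $y\mapsto y^*$ be the reflection across it. For $y$ in the half-plane $\Pi=\{y\cdot e<\lambda\}$,

$$|y^*|^2-|y|^2=(y^*-y)\cdot(y^*+y)=2\lambda\,|y^*-y|.$$

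Taking $y=x$, so that $y^*=z$, shows that $2\lambda\ge1$. Hence $y\prec y^*$, and so $u(y)\ge u(y^*)\ge0$, for every $y\in\Pi$.

Since $|x-y^*|=|z-y|$ and $|z-y^*|=|x-y|$, we have

$$(g*u)(x)-(g*u)(z)=\int_\Pi\big(g(x-y)-g(z-y)\big)\big(u(y)-u(y^*)\big)\,dy. \tag{9}$$

The second factor is nonnegative and vanishes unless $y\in B_3$. For $y\in\Pi\cap B_3$ we have $|x-y|<|z-y|\le7$, so the first factor is nonnegative too. Thus (9) is nonnegative, and (8) gives

$$\phi(x)-\phi(z)\ \ge\ \kappa(|z|^2-|x|^2)-\frac\kappa2|z-x|\ \ge\ \frac\kappa2(|z|^2-|x|^2)\ \ge\ 0 \tag{10}$$

for all $x\prec z$ in $B_4$.

If $|y|\le1$, then $y\prec z_0$ by (6), and (10) gives $\phi(y)-\phi(z_0)\ge3\kappa/2$. If $3\le|y|\le4$, then $z_0\prec y$, and (10) gives $\phi(y)\le\phi(z_0)$. So the numerator in (7) equals $1$ on $B_1$ and vanishes for $3\le|y|\le4$. It follows that the denominator is at least $\pi$, that $\mathcal N\phi\in X$, and that $0\le\mathcal N\phi\le1/\pi$. By definition, $\int\mathcal N\phi=1$.

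Finally, let $x\prec z$. If $z\in B_4$, then $x\in B_4$, and $\mathcal N\phi(x)\ge\mathcal N\phi(z)$ by (10) and the monotonicity of $f$. If $z\notin B_4$, the same inequality holds because $\mathcal N\phi(z)=0$. ∎

## 3. Regularity

The next lemma is a routine bootstrap. We include a direct proof that works for all $s$.

**Lemma 2.** *Let $F\in C^\infty(\mathbb R)$ and $w\in C^\infty(B_4)$. If $u\in X$ satisfies $u=F(G*u+w)$ on $B_4$, then $u\in C^\infty(\mathbb R^2)$.*

*Proof.* Suppose $u\in C^n$ for some $n\ge0$, so that $\phi=G*u+w\in C^n(B_4)$. Let $v=\partial^\alpha u$ with $|\alpha|=n$. It suffices to show that $v\in C^1$. We have

$$v(y)=Q\big(y,(G*v)(y)\big)\quad\text{on }B_4,\qquad\text{for some }Q\in C^1(B_4\times\mathbb R). \tag{11}$$

For $n=0$ this is the hypothesis. For $n\ge1$, the chain rule gives $v=F'(\phi)(G*v+\partial^\alpha w)+S$, where $S$ involves only derivatives of $\phi$ of order less than $n$. Both $F'(\phi)$ and $S$ are $C^1$, so (11) holds.

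Let $\Lambda>0$ be a Lipschitz constant for $Q$ on the compact convex set $B_4\times(G*v)(B_4)$. Using a cutoff near the origin, write $G=G_1+G_2$ with $\|G_1\|_{L^1}\le1/(2\Lambda)$ and $G_2$ smooth. For $0<r\le1$, put

$$\omega(r)=\sup_{|x-z|\le r}|v(x)-v(z)|<\infty.$$

Only pairs $x,z\in B_4$ contribute, since $v$ is supported in $B_3$. As $G_2*v$ is Lipschitz on $B_4$, (11) gives a constant $C'$ such that

$$\omega(r)\le C'r+\Lambda\|G_1\|_{L^1}\,\omega(r)\le C'r+\tfrac12\omega(r).$$

So $v$ is Lipschitz. Then $\nabla(G*v)=G*\nabla v$ is continuous, being the convolution of a locally integrable function with a bounded, compactly supported one. By (11), $v\in C^1$. ∎

## 4. Proof of the theorem

### Step 1. The field of the other vortices

Define

$$H(x)=\sum_{k\ge1}\big[G(kle_2+x)+G(kle_2-x)-2G(kle_2)\big],\qquad K=G+H.$$

All derivatives of $G$ of order at least two are $O(|x|^{2s-4})$ at infinity. By Taylor's formula, the $k$-th bracket and each of its derivatives are therefore $O(k^{-2})$ as $k\to\infty$, uniformly on bounded sets. Hence $H$ is smooth for $|x|<l$, and $K$ is locally integrable and smooth outside $l\mathbb Ze_2$.

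The kernel $K$ is even in each variable. It is $l$-periodic in $x_2$, because $G(x+(N+1)le_2)-G(x-Nle_2)\to0$. The constants $G(kle_2)$ disappear on convolution with a function of integral zero. So (3) and (5) become

$$\psi=K*\theta,\qquad U_0=-\nabla^\perp K(p_+-p_-). \tag{12}$$

Put

$$\rho=\min\{l,\ \operatorname{dist}(p_+-p_-,\,l\mathbb Ze_2)\},\qquad A=\max_{B_{\rho/2}}|\nabla H|+\max_{B_{\rho/2}(p_+-p_-)}|\nabla K|.$$

Choose $\varepsilon_0\le\min\{1,\rho/16\}$ with $A\varepsilon_0^{3-2s}\le\kappa/2$, and fix $\varepsilon_\pm\in(0,\varepsilon_0)$. The discs $D_\pm=B_{4\varepsilon_\pm}(p_\pm)$ and their translates by $l\mathbb Ze_2$ are pairwise disjoint.

Given $(u_+,u_-)\in\mathcal P\times\mathcal P$, set

$$\theta_\pm(x)=\varepsilon_\pm^{-2}\,u_\pm\Big(\frac{x-p_\pm}{\varepsilon_\pm}\Big),\qquad \psi=K*(\theta_+-\theta_-),$$

and define, for $y\in B_4$,

$$\phi_\pm(y)=\pm\varepsilon_\pm^{2-2s}\,\psi(p_\pm+\varepsilon_\pm y)-2\kappa\,m(u_\pm)\cdot y. \tag{13}$$

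We have $\pm\psi=G*\theta_\pm+R_\pm$, where $R_\pm=H*\theta_\pm-K*\theta_\mp$. At points of $D_\pm$, these convolutions involve $H$ only on $B_{7\varepsilon_0}$ and $K$ only on $B_{7\varepsilon_0}(p_\pm-p_\mp)$. Since $7\varepsilon_0<\rho/2$, the function $R_\pm$ is smooth on $D_\pm$ and $|\nabla R_\pm|\le A$ there. By the scaling law in (2),

$$\phi_\pm(y)=(G*u_\pm)(y)+h_\pm(y)-2\kappa\,m(u_\pm)\cdot y, \tag{14}$$

where $h_\pm(y)=\varepsilon_\pm^{2-2s}R_\pm(p_\pm+\varepsilon_\pm y)+\mathrm{const}$. The function $h_\pm$ is smooth on $B_4$, and

$$|\nabla h_\pm|\le A\varepsilon_\pm^{3-2s}\le\kappa/2.$$

### Step 2. The fixed point

By (14) and Lemma 1,

$$T(u_+,u_-)=(\mathcal N\phi_+,\ \mathcal N\phi_-)$$

maps $\mathcal P\times\mathcal P$ into itself.

Since $K$ is locally integrable, (13) defines a bounded linear map $(u_+,u_-)\mapsto(\phi_+,\phi_-)$ from $X^2$ to $C(B_4)^2$. This map sends bounded sets to equicontinuous sets, because translation is continuous in $L^1_{\rm loc}$. The function $f$ is bounded and Lipschitz, and the denominators in (7) are at least $\pi$. Hence $T$ is continuous, and its image is bounded and equicontinuous. By the Arzelà–Ascoli theorem and Schauder's theorem, $T$ has a fixed point.

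Under the hypothesis of (d), we choose the fixed point among pairs of functions that are even in $y_2$. These pairs form a nonempty closed convex subset of $\mathcal P\times\mathcal P$, so we need only check that $T$ preserves it. For such a pair, $K*\theta_\pm$ is $l$-periodic and symmetric about the horizontal line through $p_\pm$. It is therefore symmetric about every translate of this line by $\frac l2\mathbb Ze_2$. So $\psi$ is symmetric about the horizontal lines through both $p_+$ and $p_-$. Also $m(u_\pm)\in\mathbb Re_1$. By (13), $\phi_\pm$ is even in $y_2$, and hence so is $\mathcal N\phi_\pm$.

From now on $(u_+,u_-)$ is the chosen fixed point. By (14) and Lemma 2, $u_\pm$ are smooth, and therefore so are $\theta_\pm$ and $\psi$. Part (b) holds because $u_\pm\in\mathcal P$ and, by Lemma 1, $u_\pm>0$ on $B_1$.

### Step 3. The two rows have the same velocity

Put

$$b_\pm=\pm2\kappa\,\varepsilon_\pm^{2s-3}\,m(u_\pm). \tag{15}$$

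In the variable $x=p_\pm+\varepsilon_\pm y$, formula (13) reads

$$\phi_\pm=\pm\varepsilon_\pm^{2-2s}\big(\psi(x)-b_\pm\cdot x\big)+\mathrm{const}.$$

Since $u_\pm=\mathcal N\phi_\pm$, it follows that

$$\text{on }D_\pm,\quad\vartheta_0=\pm\theta_\pm\ \text{ is a smooth nondecreasing function of }\ \psi-b_\pm\cdot x. \tag{16}$$

Let $\Phi(t)=\int_0^tf$. On $B_4$, the field $u_\pm\nabla\phi_\pm$ is a constant multiple of the gradient of $\Phi(\phi_\pm-\phi_\pm(z_0))$. By Lemma 1, this last function vanishes for $3\le|y|\le4$. Hence $\int u_\pm\nabla\phi_\pm=0$, that is,

$$b_\pm=\int\theta_\pm\nabla\psi\,dx. \tag{17}$$

For any $\zeta\in C_c^1(\mathbb R^2)$, the evenness of $K$ and an integration by parts give

$$\int\zeta\,\nabla(K*\zeta)=\int\zeta\,(K*\nabla\zeta)=\int(K*\zeta)\,\nabla\zeta=-\int\zeta\,\nabla(K*\zeta).$$

Therefore

$$\int\zeta\,\nabla(K*\zeta)=0. \tag{18}$$

Taking $\zeta=\theta_+-\theta_-$ and using (17), we obtain $b_+=b_-$. Call this vector $b$, and set $U=b^\perp$, so that $U^\perp=-b$. By (16),

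$$(\nabla^\perp\psi-U)\cdot\nabla\vartheta_0=\nabla^\perp(\psi-b\cdot x)\cdot\nabla\vartheta_0=0\quad\text{on }D_+\cup D_-.$$

By periodicity, (4) also holds on the translates of these discs. Everywhere else $\nabla\vartheta_0=0$. This proves (a).

In case (d), we have $b\in\mathbb Re_1$ by (15), so $U\in\mathbb Re_2$. Each row $\sum_k\theta_\pm(\cdot+kle_2)$ is $l$-periodic and symmetric about the horizontal line through $p_\pm$, hence about all translates of this line by $\frac l2\mathbb Ze_2$. This proves (d).

### Step 4. The value of the velocity

By (17), and by (18) with $\zeta=\theta_+$,

$$b=-\int\theta_+\nabla(K*\theta_-)=-\iint\nabla K(p_+-p_-+\varepsilon_+y-\varepsilon_-z)\,u_+(y)\,u_-(z)\,dy\,dz. \tag{19}$$

In particular $|b|\le A$. Since $3-2s\ge1$, (15) gives $|m(u_\pm)|\le A\varepsilon_\pm/(2\kappa)$. Taylor's formula in (19) now yields

$$|b+\nabla K(p_+-p_-)|\le C'\big(\varepsilon_+|m(u_+)|+\varepsilon_-|m(u_-)|+\varepsilon_+^2+\varepsilon_-^2\big)\le C(\varepsilon_+^2+\varepsilon_-^2),$$

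with constants depending only on $s$, $l$ and $p_+-p_-$. By (12), this is (c). The proof is complete. ∎

## 5. Remarks

**1. The sign in (5) is forced.** Consider any $C^1$ travelling street with small disjoint vortices of masses $\pm1$. Multiplying (4) by $x$ and integrating over the positive vortex gives $U=\int\theta_+\nabla^\perp\psi$. As in (19), this tends to $U_0$ when the vortices concentrate at $p_\pm$. The opposite sign printed in [2, Theorem 1.5] would also conflict with [2, Theorem 1.3] when $a=l/4$ and $d>0$.

**2. Other profiles.** The two rows may use different functions $f$. One may also take $f(t)=\max(t,0)^{\gamma}$ with $\gamma>1$ and $(1-s)\gamma<1$, which for the Euler equation allows every $\gamma>1$.

To do so, replace the bound $1/\pi$ in $\mathcal P$ by a large constant $M$. Splitting the convolution at distance $M^{-1/2}$ gives $|G*u|\le CM^{1-s}$ on $B_4$ if $s<1$, and $|G*u|\le C\log M$ if $s=1$. The numerator in (7) is therefore $o(M)$ as $M\to\infty$, while the denominator is at least $\pi\kappa^\gamma$. So the set is again invariant for large $M$. The step $n=0$ of Lemma 2 gives $u_\pm\in C^1$, which is all that Steps 3 and 4 need. This yields the theorem with $C^1$ in place of smooth.

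**3. What the method does not give.** The reduction in [2] uses power nonlinearities, including some beyond the range of Remark 2, and identifies the limiting profile of each vortex as a ground state. Schauder's theorem does not identify the limiting profile, and it gives neither local uniqueness nor continuous dependence on $\varepsilon_\pm$. None of these properties is part of the three theorems of [2].

## References

[1] W. Ao, J. Dávila, M. del Pino, M. Musso and J. Wei, *Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation*, Trans. Amer. Math. Soc. 374 (2021).

[2] D. Cao, G. Qin, W. Zhan and C. Zou, *Kármán vortex street for the generalized surface quasi-geostrophic equation*, Calc. Var. Partial Differential Equations 62 (2023), Article 168. Theorem numbers refer to arXiv:2104.14052.

[3] H. Chan, M. d. M. González, Y. Huang, E. Mainini and B. Volzone, *Uniqueness of entire ground states for the fractional plasma problem*, Calc. Var. Partial Differential Equations 59 (2020).

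[4] W. Chen, C. Li and B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006), 330–343.

[5] W. M. Feldman and I. C. Kim, *Dynamic stability of equilibrium capillary drops*, Arch. Ration. Mech. Anal. 211 (2014); arXiv:1212.3625.

[6] C. García, *Kármán vortex street in incompressible fluid models*, Nonlinearity 33 (2020); arXiv:1905.07728.

[7] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[8] D. Huang and J. Tong, *Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation*, arXiv:2406.09849.

[9] I.-J. Jeong, G. Qin and K. Woo, *A variational theory for von Kármán vortex streets*, arXiv:2611.26051 (2026).

[10] G. Keady, *Asymptotic estimates for symmetric vortex streets*, J. Austral. Math. Soc. Ser. B 26 (1985).
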